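\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}

\title{Nodal domain estimates for dumbbell domains via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the nodal domain estimates of Beck, Canzani and Marzuola for Neumann eigenfunctions of planar dumbbells with a thin neck, and remove one of their nondegeneracy assumptions. The difficulty is to control the sign of an eigenfunction on an end of the dumbbell where it tends to zero. The original proof does this with Green's functions and matched asymptotic expansions. We use neither. By the maximum principle and Harnack's inequality, a nodal set that approaches the attachment point forces the limiting eigenvalue into the spectrum of that end. Integrating the equation over the end then produces the required change of sign.
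\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of nodal domains of a Neumann eigenfunction on a planar domain made of two fixed ends and a thin neck. Our aim is to obtain the known bounds on this number by a qualitative argument, with no expansion of the eigenfunction.

Let $u$ be a real solution of
\[
(\Delta+\lambda)u=0 \text{ in }\Omega,\qquad \pa_nu=0\text{ on }\pa\Omega,
\]
in the weak sense, on a bounded domain $\Omega$. Its nodal set is the closure of $\{z\in\Omega:u(z)=0\}$. Its nodal domains are the components of $\{z\in\Omega:u(z)\ne0\}$, and $\nu(u)$ denotes their number. By Courant's theorem \cite{CH}, the $j$-th eigenfunction has at most $j$ nodal domains. It is called Courant sharp if it has exactly $j$.

For dumbbells, the behavior of eigenvalues and eigenfunctions to leading order goes back to Jimbo \cite{Jim} and Arrieta \cite{Arr}, and Gadyl'shin \cite{Gad} constructed expansions in three dimensions. Beck and Lyons \cite{BL} counted nodal domains on symmetric dumbbells. Without symmetry, the eigenfunction may tend to zero on an end, and its limit then says nothing about its sign there. Beck, Canzani and Marzuola \cite{BCM} resolved this with a two-dimensional matched expansion. Theorems \ref{thm:ends} and \ref{thm:neck} below are their main results, the first with one hypothesis removed. We keep their setting and notation.

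\begin{defn}[Dumbbell domain]
Fix $a>0$ and put $p_T=(0,1)$, $p_B=(0,-1)$. The \emph{ends} $\Omega_T$, $\Omega_B$ are two disjoint bounded curvilinear polygons that do not meet $[-a,a]\times[-1,1]$, with $(-a,a)\times\{1\}\subset\pa\Omega_T$ and $(-a,a)\times\{-1\}\subset\pa\Omega_B$. For $0<w<a$, the \emph{neck} and the \emph{dumbbell} are
\[
Q(w)=(-w,w)\times[-1,1],\qquad \Omega(w)=\Omega_T\cup Q(w)\cup\Omega_B .
\]
\end{defn}

As usual, a curvilinear polygon is the interior of a Jordan curve made of finitely many smooth arcs meeting at angles in $(0,2\pi)$. In particular it is a Lipschitz domain.

Write $(\lambda_j^w,\varphi_j^w)$ for the Neumann eigenpairs of $\Omega(w)$. Write $\mu_k(E)$ for the Neumann eigenvalues of an end $E$, and $\psi_k^T$ for the eigenfunctions of $\Omega_T$. All indices start at $1$. Let $\lambda_1\le\lambda_2\le\cdots$ list, with multiplicity, the numbers $\mu_k(\Omega_T)$, $\mu_k(\Omega_B)$ and $\tau_n=\pi^2n^2/4$ for $k,n\geq1$. The only result about dumbbells that we use is the convergence of eigenvalues \cite[Theorem 2.2]{Arr}, which is also the starting point of \cite{BCM}:
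\begin{equation}\label{eq:conv}
\lim_{w\to0}\lambda_j^w=\lambda_j\qquad\text{for every } j.
\end{equation}

The first theorem treats a limiting eigenvalue that belongs to an end, which we may take to be $\Omega_T$. Put
\[
m_k=\min\{m\ge1:\mu_k(\Omega_T)<\tau_m\},\qquad M_k=\nu(\psi_k^T).
\]

\begin{thm}\label{thm:ends}
Let $\lambda_{j-1}<\lambda_j=\mu_k(\Omega_T)<\lambda_{j+1}$ and $\psi_k^T(p_T)\ne0$. For all sufficiently small $w$, exactly $m_k$ nodal domains of $\varphi_j^w$ meet $Q(w)$, at least two meet each end, and
\[
m_k+2\le\nu(\varphi_j^w)\le j-(k-M_k).
\]
Suppose also that $\nabla\psi_k^T\neq0$ on the nodal set of $\psi_k^T$. Then $\nu(\varphi_j^w)\ge m_k+M_k$ for all sufficiently small $w$, and equality holds if $\mu_k(\Omega_T)<\mu_2(\Omega_B)$.
\end{thm}

The statement in \cite{BCM} assumes in addition that $\cos(2\sqrt{\mu_k(\Omega_T)})\ne0$. The gradient hypothesis is called the no-crossings condition. Since the nodal set is closed, the condition also applies at its points on $\pa\Omega_T$, where it means that the gradient has a nonzero limit. We use only its consequence that distinct nodal domains of the same sign have disjoint closures.

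The second theorem treats a limiting eigenvalue that belongs to the neck.

\begin{thm}\label{thm:neck}
Let $\lambda_{j-1}<\lambda_j=\tau_n<\lambda_{j+1}$. For all sufficiently small $w$, exactly $n$ nodal domains of $\varphi_j^w$ meet $Q(w)$, at least two meet each end, and $\nu(\varphi_j^w)\ge n+2$.

Suppose also that $\tau_n<\min\{\mu_2(\Omega_T),\mu_2(\Omega_B)\}$. Then, for all sufficiently small $w$,
\begin{enumerate}
\item[i)] $\varphi_j^w$ is Courant sharp;
\item[ii)] its nodal set is made up of $n-1$ curves in $Q(w)$ and one curve in each end.
\end{enumerate}
\end{thm}

The three corollaries in \cite{BCM} follow, again without the cosine condition.

\begin{cor}\label{cor}
Assume the hypotheses in the first sentence of either theorem, and let $w$ be sufficiently small. Then $\nu(\varphi_j^w)\ge\lceil2\sqrt{\lambda_j}/\pi\rceil+2$. If $j=3$, then $\varphi_3^w$ is Courant sharp, and its nodal set avoids $Q(w)$ and consists of one curve in each end. In the setting of Theorem \ref{thm:ends}, if $\psi_k^T$ is not Courant sharp, then neither is $\varphi_j^w$.
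\end{cor}

The proof rests on two observations. First, near $p_T$ the function $\cos(\sqrt{\lambda_j^w}(y-1))$ is a positive solution that satisfies the Neumann condition exactly, both on the end and on the walls of the neck. This gives a maximum principle at the junction for every small $w$.

Second, suppose that the eigenfunction is positive on a cross-section of the neck near $p_T$, and normalize it by its size in $\Omega_T$ away from $p_T$. The maximum principle bounds it from below near $p_T$. If it had zeros approaching $p_T$, Harnack's inequality would bound it from above as well, and its limit would be an eigenfunction of $\Omega_T$. So when $\lambda_j$ is not an eigenvalue of $\Omega_T$, the sign in the neck extends to a fixed half-disc about $p_T$. We never need to know the size or the profile of the eigenfunction on such an end. Accordingly, we do not recover the quantitative asymptotics of \cite{BCM}, which are of independent interest.

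\subsection{Sources of the ideas}

The scheme of counting separately in the neck and in the ends comes from \cite{BL,BCM}. So does the use of a lower bound on the area of nodal domains; see also \cite[Proposition 7.1]{DGM}. The two arguments in Lemma \ref{lem:off} are those that \cite{BCM} applies to a Green's function, applied here to the eigenfunction itself. Proposition \ref{prop:limit} is a version of the leading-order theory of \cite{Jim,Arr}, and we prove it in the form we need.

Division by a positive solution is a classical device \cite{PW}. Combining a one-sided bound with Harnack's inequality on annuli is familiar from B\^ocher-type theorems on isolated singularities \cite{GS}. For Dirichlet dumbbells, Felli and Terracini \cite{FT} renormalized the eigenfunction on the end where it vanishes and showed, by a frequency function analysis, that it has one sign near the junction. The contribution of this paper is Proposition \ref{prop:sign} and its use in place of the expansions.

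\subsection{Outline of the paper}

Section \ref{sec:junction} contains the two observations above. Section \ref{sec:limit} states the convergence result for eigenfunctions and identifies the limit in the two cases. The theorems are proved in Section \ref{sec:count}, and the convergence result in Section \ref{sec:match}.

\section{The junction}\label{sec:junction}

Throughout, $u=u_w$ is a nonzero multiple of $\varphi_j^w$, where $\lambda_{j-1}<\lambda_j<\lambda_{j+1}$. We write $\lambda^w=\lambda_j^w$ and $\lambda=\lambda_j$. Since $\lambda_1=\lambda_2=0$, we have $\lambda>0$. Points of the plane are written $z=(x,y)$.

We use the following standard regularity theory. Weak solutions of $(\Delta+\mu)v=0$ satisfy local H\"older estimates in terms of their $L^2$ norm, and nonnegative solutions satisfy Harnack's inequality, with constants that are uniform for bounded $\mu$ \cite[Theorems 8.20 and 8.24]{GT}. Both facts hold up to a Lipschitz boundary carrying the Neumann condition, by flattening and even reflection (see \cite{Nit}). In particular, $u$ is bounded and is continuous up to the boundary on each piece of $\Omega(w)$. Across a straight Neumann boundary, the even reflection solves the same equation. Finally, $u$ is real analytic, so it does not vanish on any open set.

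We work at the end $E=\Omega_T$, with $p=p_T$. The reflection $y\mapsto-y$ gives the same results at $\Omega_B$. Let $B_\rho$ be the open disc of radius $\rho$ about $p$. Fix $R\in(0,1)$ such that $E\cap B_{2R}$ is a half-disc and $R\sqrt{\lambda^w}\le1$ for all small $w$. For $w<\rho\le R$ and $0<\delta\le R$, define the \emph{junction}
\[
J(\rho,\delta)=(E\cap B_\rho)\cup\big((-w,w)\times(1-\delta,1]\big).
\]
It is cut off from the rest of $\Omega(w)$ by the semicircle $S_\rho=\overline E\cap\pa B_\rho$ and the cross-section $C_\delta=[-w,w]\times\{1-\delta\}$. The rest of its boundary is vertical or lies on $\{y=1\}$. Hence
\[
\omega(x,y)=\cos\big(\sqrt{\lambda^w}\,(y-1)\big)
\]
solves $(\Delta+\lambda^w)\omega=0$ in $J(\rho,\delta)$ with the Neumann condition there. Moreover, $\frac12\le\omega\le1$ on $\overline{J(\rho,\delta)}$.

\begin{prop}\label{prop:max}
Let $J=J(\rho,\delta)$. For every bounded $\phi\in H^1(J)$ that vanishes on $S_\rho\cup C_\delta$,
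\begin{equation}\label{eq:weighted}
\int_J\omega^2\,\nabla(u/\omega)\cdot\nabla\phi=0 .
\end{equation}
The values of $u/\omega$ in $J$ lie between its minimum and its maximum on $S_\rho\cup C_\delta$.
\end{prop}

The next proposition is the main step.

\begin{prop}\label{prop:sign}
Suppose that $\lambda$ is not a Neumann eigenvalue of $E$, and fix $\delta\in(0,R]$. There is $\rho\in(0,R)$ such that, for all sufficiently small $w$,
\[
u>0\text{ on }C_\delta\quad\Longrightarrow\quad u>0\text{ in }J(\rho,\delta).
\]
\end{prop}

Its proof uses a compactness lemma.

\begin{lemma}\label{lem:compact}
Let $w\to0$ along a sequence and let $w<\rho_w\to0$. Suppose that $\sup_{E\setminus B_{\rho_w}}|u|$ stays bounded. Then a subsequence of $u$ converges, uniformly on compact subsets of $\overline E\setminus\{p\}$, to a function $U\in C(\overline E)$ that is either zero or a Neumann eigenfunction of $E$ with eigenvalue $\lambda$.
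\end{lemma}

\begin{proof}
By the H\"older estimates and Caccioppoli's inequality, a subsequence converges uniformly and weakly in $H^1$ outside each disc about $p$. The limit $U$ is bounded and solves $(\Delta+\lambda)U=0$, with the Neumann condition on $\pa E\setminus\{p\}$. Its even reflection across $\{y=1\}$ is a bounded solution in $B_R\setminus\{p\}$. Such a singularity is removable, since subtracting a Newtonian potential leaves a bounded harmonic function. Thus $U$ is smooth near $p$ and satisfies the Neumann condition there too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
The integrand in \eqref{eq:weighted} equals $\nabla u\cdot\nabla(\omega\phi)-\nabla\omega\cdot\nabla(u\phi)$. By the equations for $u$ and $\omega$, each of these two terms has integral $\lambda^w\int_Ju\omega\phi$. This proves \eqref{eq:weighted}. Now let $t$ be the maximum of $u/\omega$ on $S_\rho\cup C_\delta$, and take $\phi=(u/\omega-t)^+$. Then \eqref{eq:weighted} gives $\nabla\phi=0$, so $\phi=0$. Applying this to $-u$ gives the lower bound.
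\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Suppose not. Then there are a sequence $w\to0$ and radii $2w\le\rho_w\to0$ such that $u>0$ on $C_\delta$, but $u\le0$ somewhere in $J(\rho_w,\delta)$. Multiply $u$ by a positive constant so that
\begin{equation}\label{eq:renorm}
\max_{\overline E\setminus B_{R/2}}|u|=1 .
\end{equation}
Then $u/\omega\ge-2$ on $S_R\cup C_\delta$. By Proposition \ref{prop:max}, the solution $v=u+2\omega$ is nonnegative in $J(R,\delta)$.

Let $\rho_w\le\rho\le R/2$. If $u$ were positive on $S_\rho$, then by Proposition \ref{prop:max} it would be positive in $J(\rho,\delta)\supset J(\rho_w,\delta)$. Hence $\min_{S_\rho}v\le2$. Since $\rho/2\ge w$, the even reflection of $v|_E$ across $\{y=1\}$ is a nonnegative solution in the annulus $\rho/2<|z-p|<2\rho$. After scaling by $\rho$, this is a fixed annulus, and the equation has coefficient $\rho^2\lambda^w\le1$. Harnack's inequality therefore gives
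\[
\max_{S_\rho}v\le C\min_{S_\rho}v\le2C
\]
with an absolute constant $C\ge1$. Together with \eqref{eq:renorm}, this shows that $|u|\le 2C$ on $E\setminus B_{\rho_w}$. The limit $U$ given by Lemma \ref{lem:compact} is nonzero by \eqref{eq:renorm}. So $\lambda$ is a Neumann eigenvalue of $E$, a contradiction.
\end{proof}

\section{The limit of the eigenfunctions of $\Omega(w)$}\label{sec:limit}

From now on we normalize $u$ by $\sup_{\Omega(w)}|u|=1$. Its average across the neck is
\[
f_w(y)=\frac1{2w}\int_{-w}^wu(x,y)\,dx,\qquad -1\le y\le1 .
\]
For $\chi\in C^1([-1,1])$, test the equation for $u$ with the function that equals $\chi(y)$ in the neck and is constant on each end. This gives
\[
2w\int_{-1}^1(f_w'\chi'-\lambda^wf_w\chi)\,dy=\lambda^w\chi(1)\int_{\Omega_T}u+\lambda^w\chi(-1)\int_{\Omega_B}u .
\]
Since $\chi$ is arbitrary, we obtain the exact identities
\begin{equation}\label{eq:flux}
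f_w''+\lambda^wf_w=0,\qquad \lambda^w\int_{\Omega_T}u=2wf_w'(1),\qquad\lambda^w\int_{\Omega_B}u=-2wf_w'(-1).
\end{equation}

\begin{prop}\label{prop:limit}
Every sequence $w\to0$ has a subsequence along which the following hold.
\begin{enumerate}
\item[1)] On $\Omega_T$ and $\Omega_B$, $u$ converges uniformly to functions $U_T$ and $U_B$. Each is either zero or a Neumann eigenfunction of its end with eigenvalue $\lambda$.
\item[2)] There is a solution $h(y)$ of $h''+\lambda h=0$ such that $f_w\to h$ in $C^1([-1,1])$ and $\sup_{Q(w)}|u-h|\to0$. For each compact $I\subset(-1,1)$, also $\sup_{[-w,w]\times I}|\pa_yu-h'|\to0$.
\item[3)] $h(1)=U_T(p_T)$ and $h(-1)=U_B(p_B)$.
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec:match}. By the normalization, $U_T$, $U_B$ and $h$ are not all zero. In both theorems $\lambda$ is not an eigenvalue of $\Omega_B$. Hence $U_B=0$ and $h(-1)=0$, so that
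\[
h(y)=c\sin\big(\sqrt\lambda\,(y+1)\big).
\]

\textbf{Case 1:} $\lambda=\mu_k(\Omega_T)$ and $\psi_k^T(p_T)\neq0$. The eigenvalue is simple, so $U_T=c'\psi_k^T$, and 3) reads $c\sin(2\sqrt\lambda)=c'\psi_k^T(p_T)$. Here $\sin(2\sqrt\lambda)\ne0$, because $\lambda$ is none of the $\tau_n$. So if one of $c,c'$ vanished, both would. Therefore $c$, $c'$ and $h(1)$ are all nonzero.

\textbf{Case 2:} $\lambda=\tau_n$. Now $U_T=0$ as well, so $c\ne0$.

In both cases $h$ has exactly $m-1$ zeros in $(-1,1)$, all simple, where
\[
m=\lceil2\sqrt\lambda/\pi\rceil .
\]
This number equals $m_k$ in Case 1 and $n$ in Case 2.

\section{Counting nodal domains}\label{sec:count}

To prove a statement for all small $w$, it is enough to show that every sequence $w\to0$ has a subsequence along which it eventually holds. We may therefore assume that we are in Case 1 or Case 2, and that $w$ is small and belongs to a subsequence as in Proposition \ref{prop:limit}.

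For an end $E$, let $\nu_E$ be the number of components of $E\cap\{u\ne0\}$, and let $n_E$ be the number of Neumann eigenvalues of $E$ below $\lambda$, counted with multiplicity. We abbreviate the subscripts $\Omega_T,\Omega_B$ to $T,B$. The first lemma reduces the count to the ends.

\begin{lemma}\label{lem:neck}
The zeros of $u$ in $Q(w)$ form $m-1$ disjoint smooth curves joining the two walls of the neck. There is $\rho>0$, independent of $w$, such that $u$ has no zeros in the half-discs of radius $\rho$ about $p_T$ and $p_B$. Exactly $m$ nodal domains of $u$ meet $Q(w)$, exactly $\nu_E$ meet the end $E$, and
\begin{equation}\label{eq:count}
\nu(u)=m+\nu_T+\nu_B-2 .
\end{equation}
\end{lemma}

The remaining lemmas describe the ends.

\begin{lemma}\label{lem:off}
If $\lambda$ is not a Neumann eigenvalue of the end $E$, then $2\le\nu_E\le n_E+1$.
\end{lemma}

\begin{lemma}\label{lem:on}
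In Case 1 we have $2\le\nu_T\le M_k$. Under the no-crossings condition, $\nu_T=M_k$.
\end{lemma}

\begin{lemma}\label{lem:curve}
If $\nu_E=2$, then the zeros of $u$ in $E$ form a single smooth curve.
\end{lemma}

We deduce the theorems first and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Here $m=m_k$. Counting the limiting eigenvalues up to $\lambda$ gives $j=k+(m_k-1)+n_B$. By Lemmas \ref{lem:neck}--\ref{lem:on}, exactly $m_k$ nodal domains meet the neck, at least two meet each end, and
\[
m_k+2\le\nu(u)\le m_k+M_k+n_B-1=j-(k-M_k).
\]
Under the no-crossings condition, \eqref{eq:count} becomes $\nu(u)=m_k+M_k+(\nu_B-2)\ge m_k+M_k$. If $\lambda<\mu_2(\Omega_B)$, then $n_B=1$, so $\nu_B=2$ and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neck}]
Here $m=n$, and Lemma \ref{lem:off} applies to both ends. Together with Lemma \ref{lem:neck}, this proves the first part. Under the additional hypothesis, $n_T=n_B=1$. Then $j=n+2$ and $\nu_T=\nu_B=2$, so \eqref{eq:count} gives i). Lemmas \ref{lem:neck} and \ref{lem:curve} give ii).
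\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:neck}]
Fix $\delta\in(0,R]$ so that all zeros of $h$ in $(-1,1)$ lie in $(-1+\delta,1-\delta)$. These zeros are simple. By Proposition \ref{prop:limit}, 2), and the implicit function theorem, the zeros of $u$ in $[-w,w]\times[-1+\delta,1-\delta]$ form $m-1$ disjoint smooth graphs over $[-w,w]$. Also, $u$ has the sign of $h(1-\delta)$ on $C_\delta$. Say that this sign is positive.

We claim that $u>0$ in $J(\rho,\delta)$ for some fixed $\rho$. If $\lambda$ is not an eigenvalue of $\Omega_T$, this is Proposition \ref{prop:sign}. Otherwise we are in Case 1. Then $h>0$ on $[1-\delta,1]$ and $U_T(p_T)=h(1)>0$, so the claim follows from uniform convergence. At the bottom junction, Proposition \ref{prop:sign} always applies. This proves the first two assertions.

The graphs cut $Q(w)$ into $m$ connected pieces on which $u\ne0$. Each graph separates $\Omega(w)$, so these pieces lie in different nodal domains. One component of $E\cap\{u\ne0\}$ contains the half-disc and belongs to the same nodal domain as the adjacent piece of the neck. The other $\nu_E-1$ components avoid the half-disc, so they are nodal domains of $u$ contained in $E$. The counts follow.
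\end{proof}

In the next two proofs we use the identity behind Courant's theorem. Let $D\subset E$ be a nodal domain of $u$. The function $v_D=u\,1_D$ is locally Lipschitz in $\Omega(w)$, with gradient $1_D\nabla u$ almost everywhere, so it lies in $H^1(\Omega(w))$. Testing the equation with $v_D$ gives
\begin{equation}\label{eq:energy}
\int_E|\nabla v_D|^2=\lambda^w\int_Ev_D^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:off}]
By symmetry take $E=\Omega_T$. Then $U_T=0$, so $h(1)=0$ and $h'(1)\ne0$. Choose the sign of $u$ so that $h'(1)<0$. Then $h>0$ just below $y=1$, and the preceding proof shows that $u>0$ on the half-disc about $p_T$. On the other hand, \eqref{eq:flux} and $f_w'(1)\to h'(1)$ give
\[
\lambda^w\int_Eu=2wf_w'(1)<0 .
\]
So $u$ changes sign in $E$, and $\nu_E\ge2$.

For the upper bound, consider the $\nu_E-1$ nodal domains $D$ contained in $E$. By \eqref{eq:energy}, the functions $v_D$ span a subspace of $H^1(E)$ of dimension $\nu_E-1$ on which the Rayleigh quotient equals $\lambda^w$. The min-max principle gives $\mu_{\nu_E-1}(E)\le\lambda^w$. Since $\lambda^w\to\lambda<\mu_{n_E+1}(E)$, we get $\nu_E-1\le n_E$.
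\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:on}]
Write $E=\Omega_T$ and $U=U_T$. The function $U$ is a nonzero multiple of $\psi_k^T$, so it changes sign. Since $u\to U$ uniformly, $\nu_T\ge2$.

If $D\subset E$ is a nodal domain of $u$, then the inequalities of H\"older and Sobolev, with \eqref{eq:energy}, give
\[
\|v_D\|_{L^2(E)}\le|D|^{1/4}\|v_D\|_{L^4(E)}\le C|D|^{1/4}(1+\lambda^w)^{1/2}\|v_D\|_{L^2(E)} .
\]
The remaining component of $E\cap\{u\ne0\}$ contains a fixed half-disc. So all $\nu_T$ components have area at least some $A>0$ independent of $w$. In each of the $M_k$ nodal domains of $U$ choose a compact connected set $K_i$, so that $|E\setminus\bigcup_iK_i|<A$. For small $w$, $u$ has no zeros on any $K_i$. Every component meets some $K_i$, and therefore contains it. Hence $\nu_T\le M_k$.

Now assume the no-crossings condition, and let $D_1,\dots,D_s$ be the positive nodal domains of $U$. We claim that their closures are disjoint. A point common to two closures would belong to the nodal set, so $\nabla U\neq0$ there. It cannot be a corner of angle other than $\pi$, where the Neumann conditions on the two sides force $\nabla U=0$. At any other boundary point, $\nabla U$ is tangent to $\pa E$. Thus, whether the point is in $E$ or on $\pa E$, the implicit function theorem gives a neighborhood in which $E\cap\{U>0\}$ is connected. This is a contradiction, and the claim follows.

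Next, $\bigcup_i\overline{D_i}=\{z\in\overline E:U(z)\ge0\}$. Indeed, near a zero outside this union we would have $U\le0$, and then $U\equiv0$ nearby by Harnack's inequality. Choose disjoint open sets $O_i\supset\overline{D_i}$. Then $U<0$ on the compact set $\overline E\setminus\bigcup_iO_i$. For small $w$, the set $E\cap\{u>0\}$ therefore lies in $\bigcup_iO_i$ and meets every $O_i$. So it has at least $s$ components. The same argument for $-U$ gives $\nu_T\ge M_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Since $u$ changes sign in $E$, the sets $E\cap\{u>0\}$ and $E\cap\{u<0\}$ are both connected. Near an interior zero $z$ with $\nabla u(z)=0$, the nodal set divides a small disc into at least four sectors of alternating sign \cite{Che}. An arc in $E\cap\{u>0\}$ joining two positive sectors closes up through $z$ to a Jordan curve that separates two negative sectors. This is impossible.

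So the zero set is a smooth one-dimensional submanifold, closed in $E$. Since $E$ is homeomorphic to the plane, each of its components separates $E$, and two components would give $\nu_E\ge3$. Hence it is a single curve. If the curve is not a loop, each of its ends tends to a point of $\pa E$. Otherwise $u$ and $\pa_nu$ would both vanish on a boundary arc, contrary to unique continuation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is the bound $\nu(u)\ge m+2$. If $j=3$, then Courant's theorem and \eqref{eq:count} force $m=1$ and $\nu_T=\nu_B=2$, and Lemmas \ref{lem:neck} and \ref{lem:curve} describe the nodal set. The last assertion follows from the upper bound in Theorem \ref{thm:ends}.
\end{proof}

\section{Matching at the junction}\label{sec:match}

It remains to prove Proposition \ref{prop:limit}. The argument uses only Section \ref{sec:junction}, the identities \eqref{eq:flux}, and the bound $|u|\le1$.

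\begin{proof}[Proof of Proposition \ref{prop:limit}]
\textbf{Step 1: convergence away from the junctions.} Lemma \ref{lem:compact} gives $U_T$ and $U_B$, with uniform convergence away from $p_T$ and $p_B$. The functions $f_w$ are bounded by $1$ and solve the differential equation in \eqref{eq:flux}. So a subsequence converges in $C^1([-1,1])$ to a solution $h$ of $h''+\lambda h=0$.

Repeated even reflection in the walls of the neck extends $u|_{Q(w)}$ to a solution on the strip $\R\times(-1,1)$, still bounded by $1$. By interior estimates, its first and second derivatives are bounded on $\R\times I$, independently of $w$, for each compact $I\subset(-1,1)$. Since $f_w$ and $f_w'$ are the averages of $u$ and $\pa_yu$ over segments of length $2w$,
\[
|u-f_w|+|\pa_yu-f_w'|\le C_Iw\qquad\text{on }[-w,w]\times I .
\]

\textbf{Step 2: the limits agree at $p_T$ and $p_B$.} By symmetry it is enough to treat $p_T$. Let $t>U_T(p_T)$. By Step 1 and the continuity of $U_T$, we can fix $\rho\le R$ so that $u/\omega<t$ on $S_\rho$ for all small $w$. On $J=J(\rho,R)$ put
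\[
v=(u/\omega-t)^+,\qquad\chi=\min\{1,(y-1+R)/R\}.
\]
Then $v$ is bounded independently of $w$ and vanishes on $S_\rho$. The function $\chi$ vanishes on $C_R$, and $\nabla\chi$ is supported in the neck, which has area $4w$. Taking $\phi=\chi^2v$ in \eqref{eq:weighted} and applying the Cauchy--Schwarz inequality, we get
\[
\int_J\omega^2\chi^2|\nabla v|^2\le4\int_J\omega^2v^2|\nabla\chi|^2=O(w).
\]
On the fixed half-disc $\Omega_T\cap B_\rho$ we have $\chi=1$, so the Poincar\'e inequality shows that the $H^1$ norm of $v$ there is $O(w^{1/2})$. In two dimensions the trace operator maps $H^1$ boundedly into $L^4$ of the boundary. Since $\omega=1$ on $\{y=1\}$, it follows that
\[
f_w(1)-t\le\frac1{2w}\int_{-w}^wv(x,1)\,dx\le(2w)^{-1/4}\|v(\cdot,1)\|_{L^4(-\rho,\rho)}=O(w^{1/4}).
\]
Thus $h(1)\le t$, and so $h(1)\le U_T(p_T)$. The same argument for $-u$ gives equality.

\textbf{Step 3: convergence in the junctions.} Let $\varepsilon>0$. By Steps 1 and 2, for each sufficiently small fixed $\rho$ we have $|u/\omega-h(1)|<\varepsilon$ on $S_\rho\cup C_\rho$ once $w$ is small. By Proposition \ref{prop:max}, the same bound holds throughout $J(\rho,\rho)$. If $\rho$ is small enough, then on this junction $\omega$ is within $\varepsilon$ of $1$, and $U_T$ and $h$ are within $\varepsilon$ of $h(1)$. So $u$ differs from its limit by $O(\varepsilon)$ there. The bottom junction is treated in the same way, and Step 1 covers the rest of $\Omega(w)$. This gives the uniform convergence in 1) and 2).
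\end{proof}

\end{document}
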